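\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage{xcolor}
\newcommand{\nn}{\nonumber}
\newcommand{\runin}[1]{\textbf{\emph{{\color{magenta}#1}}}}

\begin{document}

\title{Flavor-Resolved Sivers Tomography by Counting Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the charges and directions of tracks in deep-inelastic scattering determine the ratio of the Sivers function to the unpolarized distribution flavor by flavor, with no input from fragmentation. We bin the one-point charge correlator in the net charge of the current hemisphere. At leading power and to all orders in $\alpha_s$, this integer is distributed according to one universal soft function, shifted by the charge of the struck quark and reflected for antiquarks. Under explicit non-degeneracy conditions, the soft function can be reconstructed from unpolarized data and used to project out individual flavors. The hard, jet and soft functions and the Collins--Soper kernel then cancel. A proton target gives the $u$ and $\bar u$ ratios, and adding a neutron target gives all six light flavors. The result holds at both perturbative and non-perturbative transverse separations $b\gg1/Q$. It does not use the charge sum rule for fragmentation functions, which hadronization violates. In the valence region it reduces to a closed formula in the first two moments of the hemisphere charge. We check the factorization analytically at ${\cal O}(\alpha_s)$, at two loops in the soft sector, and in a solvable string model.
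\end{abstract}

\maketitle

\runin{Introduction.}
The Sivers function describes how the transverse spin of a nucleon distorts the motion of its partons~\cite{Sivers}. Mapping its dependence on flavor and on the transverse separation $b$ is a main goal of the Electron-Ion Collider (EIC)~\cite{EIC}. In deep-inelastic scattering (DIS), however, this transverse-momentum-dependent (TMD) distribution appears in a sum over flavors whose weights are set by hadronization.

Charge correlators~\cite{HM,RS,MVXZ} offer a way to control these weights. Cao, Liu and Petriello~\cite{CLP} proposed the one-point charge correlator (OPCC) as a Sivers probe built from track charges and angles. They factorized it in the back-to-back region and resummed the asymmetry to N$^2$LL. Their jet function is calculable for $b\ll\Lambda_{\rm QCD}^{-1}$ if fragmentation functions obey
\begin{align}\label{eq:sumrule}
\sum_h Q_h\int_0^1dz\,D_{h\leftarrow f}(z)=Q_f\,.
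\end{align}
The approach has since been extended to the target region, to transversity and to the odderon~\cite{CP,LLS,CKPP}. The two-loop matching of the Sivers function now permits N$^3$LL accuracy~\cite{CJLV}.

Three limitations remain at any logarithmic order. The OPCC measures a single flavor combination per target. Its jet function must be modeled at $b\sim\Lambda_{\rm QCD}^{-1}$, where intrinsic transverse motion is probed. Finally, Eq.~\eqref{eq:sumrule} fails for hadrons by an amount that does not decrease with energy~\cite{FR,FF,CR,KLLLS,LM}. The simulations of Ref.~\cite{KLLLS} give $0.594$, $-0.404$ and $-0.401$ for the mean charges of $u$, $d$ and $s$ jets.

We remove all three limitations by recording one more number per event. Work in the Breit frame, with the nucleon moving along $\theta=0$, and assign to each track the vector
\begin{align}
\bm q_h=Q\tan\frac{\pi-\theta_h}{2}\,(\cos\phi_h,\sin\phi_h)\,.
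\end{align}
The current hemisphere is $q_h<Q$. Let $\hat N$ be its net charge, an integer. We define the charge-resolved correlators
\begin{align}\label{eq:obs}
\Sigma_N^\pm(\bm q)=\int d\sigma\;\delta_{N,\hat N}\!\!\sum_{h:\,\pm Q_h>0}\!\!|Q_h|\,\delta^{(2)}(\bm q-\bm q_h)
\end{align}
at fixed $x_B$ and $Q^2$. They use only charges and angles, and $\sum_N(\Sigma_N^+-\Sigma_N^-)$ is the OPCC of Ref.~\cite{CLP}. We will show that the $N$ distribution for a struck $u$ quark is that for a $d$ quark moved by one unit. This is enough to separate the flavors without knowing either distribution in advance. The main results are Eqs.~\eqref{eq:fac}, \eqref{eq:main} and~\eqref{eq:valence}.

Several earlier ideas enter. Charge transfer between hemispheres is an old observable~\cite{QT}, and the flavor independence of the shift in the \emph{mean} jet charge has been argued before~\cite{BW,FF,KLLLS}. We need its extension to the whole distribution, jointly with spin and recoil. We use Bessel weighting~\cite{BGMP}, which cancels the soft factor but leaves fragmentation functions inside flavor sums. Difference asymmetries~\cite{diff} cancel those functions for valence combinations only. The closest proposal is jet-charge binning~\cite{KLMS,CM}, which uses a momentum-weighted charge and needs the bin fractions of each flavor as input. With the unweighted charge, these fractions are related by symmetry. Our reconstruction of them adapts the subspace method of blind deconvolution~\cite{blind}, and is similar in aim to jet topics~\cite{MT}.

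\runin{TMDs with a Charge-Resolved Correlator.}
We consider photon exchange and take the struck parton to be $u$, $d$, $s$ or one of their antiquarks.\footnote{Heavy quarks may appear in loops and in the radiation. A struck charm quark would be counted together with $u$.} Azimuths follow the Trento convention~\cite{Trento}. We average over the orientation of the lepton plane at fixed $\phi-\phi_S$, which removes the chiral-odd terms. The measured moments are
\begin{align}\label{eq:moments}
U_N^\pm&=\int d^2q\,W\,J_0(bq)\,\Sigma_N^\pm\,,\nn\\
T_N^\pm&=\frac{2}{|S_t|}\int d^2q\,W\,J_1(bq)\sin(\phi-\phi_S)\,\Sigma_N^\pm\,.
\end{align}
Here $J_{0,1}$ are Bessel functions, and $W(q/Q)$ is a smooth window that equals one near $q=0$ and vanishes for $q\geq Q$. We expand in
\begin{align}
\lambda=\max(1/b,\Lambda_{\rm QCD})/Q
\end{align}
and make no expansion in $b\Lambda_{\rm QCD}$. Since $W$ is smooth, it affects only power corrections. We use generating functions such as $U^\pm(w)=\sum_Nw^NU_N^\pm$, with $w=e^{i\psi}$.

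Our starting point is the standard factorization of the DIS amplitude~\cite{Collins,BPS}. At leading power the final state consists of particles $X_n$ collinear to the target, particles $X_{\bar n}$ collinear to the struck quark, and soft particles $X_s$. To all orders in $\alpha_s$,
\begin{align}\label{eq:amp}
\langle X|J^\mu|P,S_t\rangle&=\sum_fC_f\,\langle X_{\bar n}|\bar\chi_{\bar n,f}|0\rangle\,\gamma_\perp^\mu\nn\\
&\quad\times\langle X_s|Y_{\bar n}^\dagger Y_n|0\rangle\,\langle X_n|\chi_{n,f}|P,S_t\rangle\,,
\end{align}
plus the antiquark term, with overlaps between sectors subtracted. The $\chi$ are gauge-invariant collinear quark fields and the $Y$ are soft Wilson lines. In DIS the Glauber region is avoided by contour deformation, without a sum over soft final states~\cite{Collins,Cdiff}. We may therefore make a measurement on $X_s$.

As usual, we assume that this separation of sectors survives hadronization up to power corrections. We apply it here to a less inclusive soft measurement than in ordinary TMD factorization. The states of each sector then include the clouds of quarks that screen its Wilson lines~\cite{CR,KLLLS}.

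We now apply the two measurements in Eq.~\eqref{eq:obs}. The detected track has $q\sim\lambda Q$. A soft particle falls in this solid angle with probability ${\cal O}(\lambda^2)$, so the track belongs to $X_{\bar n}$. Let $\bm k$ and $\bm\ell$ be the transverse momenta of the struck quark and of $X_s$. Then $X_{\bar n}$ carries $\bm k-\bm\ell$. The corresponding transverse boost adds $z_h(\bm k-\bm\ell)$ to each $\bm p_{hT}$, so it translates every $\bm q_h\simeq\bm p_{hT}/z_h$ by $\bm k-\bm\ell$. Relative to that direction the tracks are distributed as
\begin{align}
{\cal J}_f^\pm(\bm q)=\sum_{h:\,\pm Q_h>0}|Q_h|\int_0^1dz\,z^2D_{h\leftarrow f}(z,z\bm q)\,,
\end{align}
where $D(z,\bm p_T)$ is the TMD fragmentation function.

The current hemisphere contains all of $X_{\bar n}$ and none of $X_n$. Hence $\hat N=\hat Q_{\bar n}+\hat N_s$, where $\hat Q_{\bar n}$ is the \emph{total} charge of the current-collinear sector. The operator $\hat N_s$ is the soft charge in the hemisphere, including the cloud on $Y_{\bar n}$. Wilson lines are electrically neutral, so $[\hat Q_{\bar n},\bar\chi_{\bar n,f}]=Q_f\bar\chi_{\bar n,f}$ and
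\begin{align}\label{eq:ward}
w^{\hat Q_{\bar n}}\,\bar\chi_{\bar n,f}|0\rangle=w^{Q_f}\,\bar\chi_{\bar n,f}|0\rangle\,.
\end{align}
This identity holds state by state, whichever track is detected. It counts the screening cloud, whose omission is the reason that Eq.~\eqref{eq:sumrule} fails.

The overlap subtractions do not depend on $w$. In the target-collinear limit of the soft sector, $\hat N_s$ counts no particle. In the current-collinear limit it counts every particle, and $Y_{\bar n}^\dagger Y_n|0\rangle$ has total charge zero.

Squaring Eq.~\eqref{eq:amp} and summing over states now gives
\begin{align}\label{eq:conv}
\Sigma^\pm(\bm q,w)&=\sigma_0\sum_fH_f\,w^{Q_f}\int d^2k\,d^2\ell\;\Phi_f(x_B,\bm k)\nn\\
&\quad\times S_f(\bm\ell,w)\,{\cal J}_f^\pm(\bm q-\bm k+\bm\ell)\,.
\end{align}
The sum includes antiquarks, $\sigma_0$ is the Born factor, $H_f=|C_f|^2$, and
\begin{align}
\Phi_f=f_1^f-|S_t|\frac{k}{M}\sin(\phi_k-\phi_S)\,f_{1T}^{\perp,f}
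\end{align}
is the usual TMD correlator for a nucleon of mass $M$. We write its transform with $e^{i\bm b\cdot\bm k}$ as $f_1^f(x_B,b)\,[1+i|S_t|\sin(\phi_b-\phi_S)R_f]$, where
\begin{align}\label{eq:R}
R_f(x_B,b)=-Mb\,\frac{f_{1T}^{\perp,f}(x_B,b)}{f_1^f(x_B,b)}
\end{align}
and $f_{1T}^{\perp}(b)=\frac{2\pi}{M^2b}\int dk\,k^2J_1(bk)f_{1T}^\perp(k)$. The two TMDs obey the same multiplicative evolution, so $R_f$ is independent of the renormalization and rapidity scales $\mu$ and $\nu$~\cite{BGMP}.

The only new ingredient is the soft function. For a struck quark it is
\begin{align}\label{eq:soft}
S_q(b,w)=\frac{1}{N_c}{\rm tr}\,\langle0|[Y_n^\dagger Y_{\bar n}](\bm b)\,w^{\hat N_s}[Y_{\bar n}^\dagger Y_n](0)|0\rangle\,.
\end{align}
It does not depend on the flavor, the target, its spin, $x_B$, or the sign of the detected track. At $w=1$ it is the standard soft factor $S(b)$. Since $N$ and $Q_f+1/3$ are integers, we can write
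\begin{align}
S_q(b,w)=S(b)\,w^{1/3}p(w)\,,\quad p(w)=\sum_{j\in\mathbb Z}p_j(b)\,w^j ,
\end{align}
with $p(1)=1$. The anomalous dimensions of $H_f$, $\Phi_f$ and ${\cal J}_f^\pm$ do not involve $w$, so $p$ is independent of $\mu$ and $\nu$. Charge conjugation reverses $\hat N_s$ and exchanges triplet and antitriplet Wilson lines. It therefore gives $S_{\bar q}(b,w)=S_q(b,1/w)$, and likewise ${\cal J}_{\bar f}^\pm={\cal J}_f^\mp$.

The Fourier transform of $\Sigma^\pm$ is $U^\pm+i|S_t|\sin(\phi_b-\phi_S)T^\pm$, and that of Eq.~\eqref{eq:conv} is a product. With the notation $\tilde g(w)=g(1/w)/w$, we obtain
\begin{align}\label{eq:fac}
U^\pm(w)&=p\,(a_u^\pm w+a_D^\pm)+\tilde p\,(a_{\bar D}^\pm w+a_{\bar u}^\pm)\,,\nn\\
T^\pm(w)&=p\,(t_u^\pm w+t_D^\pm)+\tilde p\,(t_{\bar D}^\pm w+t_{\bar u}^\pm)\,.
\end{align}
The label $D$ denotes the sum over $d$ and $s$, and
\begin{align}\label{eq:coef}
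a_f^\pm=\sigma_0K_f^\pm f_1^f\,,\quad t_f^\pm=R_f\,a_f^\pm\,,\quad K_f^\pm=H_fS{\cal J}_f^\pm\,.
\end{align}
At $w=1$, the difference between the two track signs reproduces the TMD factorization of Ref.~\cite{CLP}.

\runin{Flavor Separation.}
We fix $b$ and $Q$ and treat $p$, the $K_f^\pm$ and all TMDs as unknown. We first show that unpolarized data over a range of $x_B$ determine $p$.

Let $V$ be the linear span of the measured functions $U^\pm(w)$ and their mirror images $U^\pm(1/w)$. The mirror map exchanges $p\leftrightarrow w\tilde p$ and $wp\leftrightarrow\tilde p$. By Eq.~\eqref{eq:fac}, $V$ lies in the span of $p$, $wp$, $\tilde p$ and $w\tilde p$. Our first condition is that the dimensions are maximal,
\begin{align}\label{eq:C1}
\dim V=4\,,\qquad\dim(V+wV)=6\,.
\end{align}
Then $V$ equals that span, and the six functions $w^jp$, $w^j\tilde p$ with $j=0,1,2$ are linearly independent. An element $g\in V$ therefore satisfies $wg\in V$ exactly when it has no component along $wp$ or $w\tilde p$. The data thus determine the plane
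\begin{align}
V_0=\{g\in V:\ wg\in V\}={\rm span}(p,\tilde p)\,.
\end{align}

The involution $g\to\tilde g$ splits $V_0$ into an even line and an odd line. Let $g_e$ be the even element with $g_e(1)=1$, and let $g_o$ be any nonzero odd element. Then
\begin{align}
p=g_e+\kappa g_o\,,\qquad\tilde p=g_e-\kappa g_o\,,
\end{align}
and only the number $\kappa\neq0$ remains unknown.

To find it, expand $U^\pm$ in the known basis $g_e$, $g_o$, $wg_e$, $wg_o$. The last two coefficients are
\begin{align}
E^\pm=a_u^\pm+a_{\bar D}^\pm\,,\qquad O^\pm=\kappa\,(a_u^\pm-a_{\bar D}^\pm)\,.
\end{align}
For a trial value $\kappa'$, form
\begin{align}
Z^\pm=\kappa'E^\pm+O^\pm=(\kappa'+\kappa)a_u^\pm+(\kappa'-\kappa)a_{\bar D}^\pm\,.
\end{align}
At $\kappa'=\kappa$, both $Z^+$ and $Z^-$ are proportional to $\sigma_0f_1^u$, so they are linearly dependent as functions of $x_B$. We use this property to select $\kappa'$, under two further conditions:
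\begin{enumerate}
\item[(i)] $E^+$ and $E^-$ are linearly independent functions of $x_B$;
\item[(ii)] $f_1^u$, as a function of $x_B$, is not a linear combination of $f_1^{\bar d}$ and $f_1^{\bar s}$.
\end{enumerate}
Suppose that $v\cdot Z\equiv v_+Z^++v_-Z^-$ vanishes for all $x_B$, with constant $v\neq0$ and $\kappa'\neq\pm\kappa$. By (ii) the coefficient of $f_1^u$ must vanish, so $v\cdot a_u=0$. It follows that $v\cdot a_{\bar D}=0$, and hence $v\cdot E=0$, which contradicts (i). Thus $\kappa'=\pm\kappa$.

If $-\kappa$ is also a solution, it only exchanges the names $u\leftrightarrow\bar D$ and $D\leftrightarrow\bar u$. The names are fixed by the fact that the $u$ distribution is harder in $x_B$ than the antiquark distributions. This completes the reconstruction of $p$. Equation~\eqref{eq:C1} and condition (i) can be checked on the data. Condition (ii) says only that valence and sea distributions differ in shape.

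The four sequences $p_{N-1}$, $p_N$, $p_{-N}$ and $p_{-N-1}$, which belong to $u$, $D$, $\bar D$ and $\bar u$, are now known and linearly independent. Choose weights $c_N^f(b)$ whose sum against the sequence of $f$ is one and against the other three is zero. By Eq.~\eqref{eq:fac}, they extract $a_f^\pm$ from $U_N^\pm$ and $t_f^\pm$ from $T_N^\pm$. Equation~\eqref{eq:coef} then gives
\begin{align}\label{eq:main}
R_f(x_B,b)=\frac{\sum_Nc_N^f\,T_N^\pm}{\sum_Nc_N^f\,U_N^\pm}\,,\qquad f=u,\bar u\,.
\end{align}
The right-hand side is built from proton data alone. The hard function, the jet function, the soft factor and all TMD evolution have canceled. Here and below, ratios are taken where their denominators are nonzero.

The same ratio for $D$ is the average $R_D$ of $R_d$ and $R_s$ with weights $a_d$ and $a_s$. A neutron target, denoted by a prime, resolves it. The functions $p$ and $K_f^\pm$ are unchanged, while isospin symmetry of the nucleon exchanges the $u$ and $d$ distributions. In terms of proton TMDs, $a_u'=\sigma_0K_uf_1^d$ and $a_D'=\sigma_0(K_df_1^u+K_sf_1^s)$. For either track sign, we find
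\begin{gather}
\eta\equiv\frac{K_d}{K_u}=\frac{a_D'-a_D}{a_u-a_u'}\,,\nn\\
R_d=\frac{t_u'}{a_u'}\,,\qquad R_s=\frac{t_D-\eta\,t_u'}{a_D-\eta\,a_u'}\,.\label{eq:ds}
\end{gather}
The ratios $R_{\bar d}$ and $R_{\bar s}$ follow from the second line with $u\to\bar u$, $D\to\bar D$ and $\eta^\pm\to\eta^\mp$. All six light flavors are thereby determined, with no flavor symmetry assumed for fragmentation.

\runin{Validation of the Factorization.}
We first compare with unpolarized full QCD at ${\cal O}(\alpha_s)$. At this order the soft partons are gluons, so Eq.~\eqref{eq:conv} predicts $N=Q_f$ at leading power. In $\gamma^*q\to qg$ this is exact, because the detected quark is the only charged parton.

The nontrivial channel is $\gamma^*g\to q\bar q$. Let $\hat x$ and $\hat z$ be the partonic scaling variables of the detected quark, and let $r=q/Q$. Two-body kinematics gives
\begin{align}
r^2=\frac{(1-\hat x)(1-\hat z)}{\hat x\hat z}\,,\qquad r_{\bar q}=\frac{r\hat z}{1-\hat z}\,.
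\end{align}
The prediction fails when the antiquark also enters the hemisphere, which happens for $\hat z<1/(1+r)$. In this region $1-\hat x<r$, and $|\partial\hat x/\partial r^2|=\hat x^2\hat z/(1-\hat z)$. The transverse coefficient function is~\cite{AEMP}
\begin{align}
\frac{\alpha_sT_R}{2\pi}\,[\hat x^2+(1-\hat x)^2]\,\frac{\hat z^2+(1-\hat z)^2}{\hat z(1-\hat z)}\,,
\end{align}
and the longitudinal one is suppressed by $1-\hat x$. With $f_g$ the gluon density, we obtain, up to relative corrections of order $r$,
\begin{align}\label{eq:wrong}
\frac{d\sigma_{N\neq Q_f}}{\sigma_0Q_f^2\,dr^2}
&\simeq\frac{\alpha_sT_R}{2\pi}f_g(x_B)\int_0^{\frac{1}{1+r}}\!d\hat z\,\frac{\hat z^2+(1-\hat z)^2}{(1-\hat z)^2}\nn\\
&=\frac{\alpha_sT_R}{2\pi}f_g(x_B)\left[\frac1r+2\ln r+{\cal O}(1)\right].
\end{align}
The leading-power cross section scales as $1/r^2$, so all of it lies in the predicted bin. Migration between bins is suppressed by one power of $q/Q$.

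We next compute the first $w$ dependence of the partonic soft function. It arises at ${\cal O}(\alpha_s^2)$ from a soft $q\bar q$ pair that straddles the boundary. Let the pair have transverse momenta $k_{1,2}$, relative azimuth $\varphi$ and rapidity separation $\Delta$. Its squared amplitude~\cite{CG} is $(4\pi\alpha_s)^2C_FT_R\,{\cal M}$, with
\begin{align}
{\cal M}=\frac{4}{k_1k_2\,\delta\,m_T^2}-\frac{8\sinh^2\Delta}{\delta^2m_T^4}\,,
\end{align}
where $\delta=\cosh\Delta-\cos\varphi$ and $m_T^2=k_1^2+k_2^2+2k_1k_2\cosh\Delta$. The phase space is $\prod_i dy_i\,d^2k_i/(16\pi^3)$.

With the quark inside the hemisphere and the antiquark outside, the rapidity integrals reduce to $\int_0^\infty\Delta\,d\Delta$. The transverse measure is $2\pi k_1^2k_2^2\,d\ln\ell\,d\tau\,d\varphi$, where $\tau=\ln(k_1/k_2)$ and $\ell=|\bm k_1+\bm k_2|$. We use
\begin{align}
\int_0^{2\pi}\frac{d\varphi}{\delta}=\frac{2\pi}{\sinh\Delta}\,,\qquad
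\int_{-\infty}^\infty d\tau\,\frac{k_1k_2}{m_T^2}=\frac{\Delta}{\sinh\Delta}\,,
\end{align}
and their derivatives with respect to $\cosh\Delta$. The rate per flavor and per unit $\ln\ell$ is then
\begin{align}
\Gamma_s&=\frac{\alpha_s^2C_FT_R}{\pi^2}\int_0^\infty d\Delta\,\Delta\,\frac{\sinh\Delta\cosh\Delta-\Delta}{\sinh^4\Delta}\nn\\
&=\frac{\alpha_s^2C_FT_R}{\pi^2}\,\frac{2\pi^2-3}{18}\,.
\end{align}
The same combination $2\pi^2-3$ appears in the non-global logarithms of the hemisphere soft function~\cite{HLSWZ}. Adding the conjugate configuration and integrating against $J_0(b\ell)$ above an infrared cutoff $\ell_0\ll1/b$ gives
\begin{align}\label{eq:twoloop}
\frac{S_q(b,w)}{S(b)}=1+\Gamma_s\ln\frac{2e^{-\gamma_E}}{b\,\ell_0}\sum_{q'}\big(w^{Q_{q'}}+w^{-Q_{q'}}-2\big).
\end{align}
There is no ultraviolet or rapidity divergence, as the scale independence of $p$ requires. The first derivative vanishes at $w=1$, in line with the soft cancellation noted in Refs.~\cite{RS,CLP}. The second derivative is infrared sensitive, so $p$ has to be taken from data, as we have done.

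Finally, we test hadronization in a string model of the Field--Feynman type~\cite{FF}, with the quark along the Breit axis. The $i$th hadron has charge $e_{i-1}-e_i$, where $e_0=Q_f$. The string breaks $e_1,e_2,\ldots$ are independent. They equal $2/3$, $-1/3$ or $-4/3$ (an antidiquark) with probabilities $p_{-1}$, $p_0$ and $p_1$, and have mean $\bar e$. The hadrons have uniform azimuths and $q_i=\Lambda e^{y_i}$, where the $y_i>0$ form a Poisson process of density $0<\rho<2$.

The charges telescope to $N=Q_f-e_m$, where $m$ labels the last hadron in the hemisphere. A hadron detected at $q$ is the last one with probability $(q/Q)^\rho$. Otherwise its charge is independent of $e_m$. Per struck quark, therefore,
\begin{align}\label{eq:model}
\sum_N\big|\Sigma_N^\pm-{\cal J}_f^\pm\,p_{N-Q_f-1/3}\big|\leq2\,(q/Q)^\rho\,{\cal J}_f^\pm\,,
\end{align}
which is Eq.~\eqref{eq:conv} with an explicit power correction.

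Only the first hadron has a nonzero mean charge. The OPCC jet function in $b$ space is thus
\begin{align}
&{\cal J}_f^+-{\cal J}_f^-=(Q_f-\bar e)\,\rho\int_\Lambda^\infty\frac{dq}{q}\Big(\frac{\Lambda}{q}\Big)^{\rho}J_0(bq)\\
&\quad=(Q_f-\bar e)\left[1-\frac{\Gamma(1-\frac\rho2)}{\Gamma(1+\frac\rho2)}\Big(\frac{b\Lambda}{2}\Big)^{\rho}+{\cal O}(b^2\Lambda^2)\right].\nn
\end{align}
Matching with Eq.~\eqref{eq:sumrule} would give $Q_f+{\cal O}(b^2\Lambda^2)$. It misses both the shift and the term $(b\Lambda)^\rho$, neither of which decreases with $Q$. Both cancel in Eq.~\eqref{eq:main}.

The model also has the six independent functions needed for Eq.~\eqref{eq:C1}. Set $P=wp$ and $P^*=w^2P(1/w)$, so that $p/\tilde p=wP/P^*$. We have $P-P^*=(p_{-1}-p_1)(1-w^2)$, $P(1)=1$, $P(-1)=1-2p_0$ and $P^*(0)=p_1$. If $p_1\neq0$, $p_1\neq p_{-1}$ and $p_0\neq1/2$, the cubic $wP$ is therefore coprime to $P^*$. No nontrivial relation $Ap+B\tilde p=0$ with polynomials of degree at most two can then hold.

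\runin{Predictions.}
Where antiquarks are negligible, a single $x_B$ bin suffices and $p$ need not be reconstructed. Take any fixed combination of the two track signs, such as the net-charge weight of the OPCC. The soft function cancels in the ratio of the two lines of Eq.~\eqref{eq:fac}:
\begin{gather}
{\cal A}(w)\equiv\frac{T(w)}{U(w)}=R_D+(R_u-R_D)\,\omega(w)\,,\nn\\
\omega(w)=\frac{a_uw}{a_uw+a_D}\,.
\end{gather}
Define $A_j=(w\partial_w)^j{\cal A}|_{w=1}$. Let $\bar N$ and $\sigma_N^2$ be the mean and variance of $N$ under the weights $U_N/U(1)$. Then
\begin{align}
\begin{pmatrix}A_0\\A_1\\A_2\end{pmatrix}
=\sum_N\frac{T_N}{U(1)}
\begin{pmatrix}1\\N-\bar N\\(N-\bar N)^2-\sigma_N^2\end{pmatrix}.
\end{align}
Since $w\partial_w\omega=\omega(1-\omega)$, we have $A_1=(R_u-R_D)\,\omega(1-\omega)$ and $A_2=(1-2\omega)A_1$, with $\omega$ evaluated at $w=1$. Eliminating $\omega$ gives
\begin{align}\label{eq:valence}
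R_u=A_0+\frac{2A_1^2}{A_1-A_2}\,,\quad
R_D=A_0-\frac{2A_1^2}{A_1+A_2}\,.
\end{align}
With the net-charge weight, $A_0$ is the Bessel-weighted asymmetry of the original OPCC. Two more moments of the same events separate up from down. This requires $A_1\neq0$, which is favored by the opposite signs of the $u$ and $d$ Sivers functions found in fits~\cite{EKT}. One more derivative gives $A_3=(1-6\omega+6\omega^2)A_1$, and hence the parameter-free prediction
\begin{align}\label{eq:test}
2A_1A_3=3A_2^2-A_1^2\,.
\end{align}

At any $x_B$, we predict that $\dim V\leq4$, however many targets and $x_B$ bins are combined. The extracted $R_f$ must be the same for both track signs and for all $Q$. It must also be unchanged if the boundary is moved to $q=\xi Q$ with $\xi\sim1$, since this alters only $p$.

For $b\ll\Lambda_{\rm QCD}^{-1}$, the numerator of Eq.~\eqref{eq:R} matches onto twist-three distributions, with coefficients known to two loops~\cite{CJLV}. The matching of the denominator is known to three loops~\cite{N3LO}. Equation~\eqref{eq:main} therefore connects the data to the Qiu--Sterman function of each flavor, and to the correlators it mixes with, at NNLO. No Sudakov resummation or jet-function model is involved.

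The method has costs that we have not quantified. Binning in $N$ introduces the linear power correction of Eq.~\eqref{eq:wrong}. For hadrons, Regge exchange of flavor suggests $\rho\approx1/2$ in Eq.~\eqref{eq:model}, although we have not derived this exponent. Such corrections could be sizable at moderate $Q$, and the tests above would expose them. Separating the sea will also need much more data than Eq.~\eqref{eq:valence}, because the $N$ distributions of $u$ and $\bar d$ differ only through $p-\tilde p$. Finally, tracking losses and the transformation of slow tracks to the Breit frame affect $N$ and must be unfolded.

\runin{Conclusions and Outlook.}
We have derived a TMD factorization formula for the charge correlator binned in the net hemisphere charge. Charge conservation fixes the collinear contribution to this integer, and a single soft function describes the rest. The formula is restrictive enough to be inverted. At leading power, and under the stated non-degeneracy conditions, it yields $f_{1T}^{\perp}/f_1$ for each light flavor at any $b\gg1/Q$, to all orders in $\alpha_s$ and with no fragmentation input.

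The weights $c_N^f$ do not depend on the target polarization. They can therefore also separate the flavors of the helicity and worm-gear distributions $g_1$ and $g_{1T}$, which multiply the same jet function. The scale-independent ratios $R_f$ can be compared directly with lattice calculations, and with Drell--Yan extractions to test the sign change flavor by flavor. The next step is a study of the statistical reach and the power corrections at EIC kinematics.

\begin{thebibliography}{99}
\bibitem{Sivers} D.~W.~Sivers, Phys. Rev. D \textbf{41}, 83 (1990).
\bibitem{EIC} R.~Abdul Khalek \emph{et al.}, Nucl. Phys. A \textbf{1026}, 122447 (2022).
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, JHEP \textbf{05}, 012 (2008).
\bibitem{RS} M.~Riembau and M.~Son, arXiv:2407.12082.
\bibitem{MVXZ} P.~F.~Monni, G.~Vita, Z.~Xu and H.~X.~Zhu, arXiv:2508.00977.
\bibitem{CLP} H.~Cao, X.~Liu and F.~Petriello, arXiv:2605.15280.
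\bibitem{CP} H.~Cao and F.~Petriello, arXiv:2606.27454.
\bibitem{LLS} W.~Li, X.~Liu and D.~Y.~Shao, arXiv:2607.16392.
\bibitem{CKPP} H.~Cao, Z.-B.~Kang, D.~Padilla and J.~Penttala, arXiv:2609.12064.
\bibitem{CJLV} L.-B.~Chen, Y.~Ji, X.~Liu and A.~Vladimirov, arXiv:2612.37784.
\bibitem{FR} G.~R.~Farrar and J.~L.~Rosner, Phys. Rev. D \textbf{7}, 2747 (1973).
\bibitem{FF} R.~D.~Field and R.~P.~Feynman, Nucl. Phys. B \textbf{136}, 1 (1978).
\bibitem{CR} J.~Collins and T.~C.~Rogers, arXiv:2309.03346.
\bibitem{KLLLS} W.~Ke, H.~T.~Li, W.~Li, X.~Liu and D.~Y.~Shao, arXiv:2608.19708.
\bibitem{LM} K.~Lee and I.~Moult, arXiv:2609.13366.
\bibitem{QT} T.~T.~Chou and C.~N.~Yang, Phys. Rev. D \textbf{7}, 1425 (1973); C.~Quigg and G.~H.~Thomas, Phys. Rev. D \textbf{7}, 2752 (1973).
\bibitem{BW} S.~J.~Brodsky and N.~Weiss, Phys. Rev. D \textbf{16}, 2325 (1977).
\bibitem{BGMP} D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin, JHEP \textbf{10}, 021 (2011).
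\bibitem{diff} L.~L.~Frankfurt \emph{et al.}, Phys. Lett. B \textbf{230}, 141 (1989); E.~Christova and E.~Leader, Nucl. Phys. B \textbf{607}, 369 (2001).
\bibitem{KLMS} Z.-B.~Kang, X.~Liu, S.~Mantry and D.~Y.~Shao, Phys. Rev. Lett. \textbf{125}, 242003 (2020).
\bibitem{CM} Y.-T.~Chien and S.~Mantry, arXiv:2512.05199.
\bibitem{blind} E.~Moulines, P.~Duhamel, J.-F.~Cardoso and S.~Mayrargue, IEEE Trans. Signal Process. \textbf{43}, 516 (1995); G.~Xu, H.~Liu, L.~Tong and T.~Kailath, \emph{ibid.} \textbf{43}, 2982 (1995).
\bibitem{MT} E.~M.~Metodiev and J.~Thaler, Phys. Rev. Lett. \textbf{120}, 241602 (2018).
\bibitem{Trento} A.~Bacchetta, U.~D'Alesio, M.~Diehl and C.~A.~Miller, Phys. Rev. D \textbf{70}, 117504 (2004).
\bibitem{Collins} J.~Collins, \emph{Foundations of Perturbative QCD} (Cambridge University Press, 2011).
\bibitem{BPS} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D \textbf{65}, 054022 (2002).
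\bibitem{Cdiff} J.~C.~Collins, Phys. Rev. D \textbf{57}, 3051 (1998); J.~C.~Collins and A.~Metz, Phys. Rev. Lett. \textbf{93}, 252001 (2004).
\bibitem{AEMP} G.~Altarelli, R.~K.~Ellis, G.~Martinelli and S.-Y.~Pi, Nucl. Phys. B \textbf{160}, 301 (1979).
\bibitem{CG} S.~Catani and M.~Grazzini, Nucl. Phys. B \textbf{570}, 287 (2000).
\bibitem{HLSWZ} A.~Hornig, C.~Lee, I.~W.~Stewart, J.~R.~Walsh and S.~Zuberi, JHEP \textbf{08}, 054 (2011).
\bibitem{EKT} M.~G.~Echevarria, Z.-B.~Kang and J.~Terry, JHEP \textbf{01}, 126 (2021).
\bibitem{N3LO} M.~A.~Ebert, B.~Mistlberger and G.~Vita, JHEP \textbf{09}, 146 (2020); M.-x.~Luo, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, JHEP \textbf{06}, 115 (2021).
\end{thebibliography}

\end{document}
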